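# Sharp regularity of the free boundary for a parabolic cooperative system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\Delta u-\partial_tu=|u|^{q-1}u\,\chi_{\{u\ne0\}}$, where $u$ is $\mathbb R^m$-valued and $0\le q<1$. Aleksanyan, Fotouhi, Shahgholian and Weiss proved that near a regular point the free boundary is $C^{1,\alpha}$ in space and $C^{0,1/2}$ in time. We prove that it is $C^\infty$ in space-time, analytic in space and of Gevrey order 2 in time. Conversely, every graph with this regularity is locally a regular free boundary, so the result is optimal. For $q=0$ we also prove that all solutions are locally in $W^{2,1}_\infty$.

## 1. Introduction

Let $n,m\ge1$, $0\le q<1$ and $H=\Delta-\partial_t$. We consider continuous distributional solutions of
$$Hu=f(u),\qquad f(u)=|u|^{q-1}u,\quad f(0)=0. \tag{1.1}$$
They are locally in $W^{2,1}_p$ for all $p<\infty$, and smooth in $\{u\neq0\}$. The free boundary is $\partial\{u\ne0\}$. Put
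$$\kappa=\frac2{1-q},\qquad c_\kappa=(\kappa(\kappa-1))^{-\kappa/2},\qquad h_0=c_\kappa(x_n)_+^\kappa\,\mathbf e_1 .$$

For $X=(x,t)=(x',x_n,t)$ let $|X|=\max(|x|,|t|^{1/2})$, $Q_r(X)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0)$. The rescaling $u_{X_0,r}(x,t)=r^{-\kappa}u(x_0+rx,t_0+r^2t)$ preserves (1.1). We write $u_r=u_{0,r}$.

A point $X_0$ is **regular** if some sequence $u_{X_0,r_k}$, with $r_k\to0$, converges uniformly in $Q_1$ to a half-space solution $c_\kappa(x\cdot\nu)_+^\kappa\mathbf e$, where $|\nu|=|\mathbf e|=1$. This includes the regular points of [1]. After a translation and orthogonal changes of variables in $\mathbb R^n$ and $\mathbb R^m$, we may take $X_0=0$ with blow-up $h_0$.

### Previous results

- For the parabolic system, [1] proves growth of order $\kappa$ at free boundary points where all derivatives of lower parabolic order vanish. It also proves that near regular points the free boundary is $C^{1,\alpha}$ in space and $C^{0,1/2}$ in time. I know of no later improvement. The scalar predecessor is due to Weiss [18].
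- For the scalar obstacle, or one-phase Stefan, problem ($m=1$, $q=0$, $u\ge0$), smoothness and analytic–Gevrey regularity go back to Caffarelli [7] and Kinderlehrer–Nirenberg [12, 13].
- For the *stationary* system, the regular free boundary is $C^{1,\alpha}$ by [4, 11]. Fotouhi and Koch [10] proved that it is analytic and gave a Cauchy–Kovalevskaya converse. For related scalar elliptic problems see [2, 15, 19].
- For the *stationary* system with $q=0$, Du, Tang and Wang [9] recently proved $W^{2,\infty}_{\rm loc}$ regularity, answering a question from [4]. The scalar parabolic case is in [16].

### New results

For $\gamma=(\mu,j)$ write $\partial^\gamma=\partial_x^\mu\partial_t^j$ and $|\gamma|=|\mu|+2j$. A smooth function $v$ is of **class $\mathcal G$** if locally $|\partial^\gamma v|\le C^{1+|\gamma|}|\gamma|!$ for all $\gamma$. Replacing $|\gamma|!$ by $\mu!\,(j!)^2$ gives the same class. Thus $\mathcal G$ means jointly analytic in $x$ and Gevrey of order 2 in $t$.

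**Theorem A.** *There are $\varepsilon_0,r_0,C>0$, depending only on $n,m,q$, with the following property. If $u$ solves (1.1) in $Q_1$ and $\sup_{Q_1}|u-h_0|\le\varepsilon\le\varepsilon_0$, then in $Q_{r_0}$*
$$u=(x_n-g(x',t))_+^\kappa\,U(x,t),\qquad U^1>0, \tag{1.2}$$
*and*
$$|\partial^\gamma g|+|\partial^\gamma(U-c_\kappa\mathbf e_1)|\le\varepsilon\,C^{1+|\gamma|}|\gamma|!\qquad\text{for all }\gamma. \tag{1.3}$$

**Theorem B.** *Let $\mathcal S$ be the set of germs of solutions that are defined in a full space-time neighbourhood of $0$ and have $h_0$ as a blow-up at $0$.*

1. *Every $u\in\mathcal S$ has the form (1.2) in a full neighbourhood of $0$. Here $g,U$ are of class $\mathcal G$, and $g(0)=0$, $\nabla'g(0)=0$, $U(0)=c_\kappa\mathbf e_1$.*
2. *Let $\omega(x',t)$ be the restriction of $(U^2,\dots,U^m)/U^1$ to the graph of $g$. Then $u\mapsto(g,\omega)$ is a bijection from $\mathcal S$ onto the set of all germs $(g,\omega)$ of class $\mathcal G$ with $g(0)=0$, $\nabla'g(0)=0$ and $\omega(0)=0$.*

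For $m=1$ there is no $\omega$. When $q>0$, these theorems appear to be new even for $m=1$.

**The Gevrey order 2 is optimal for all $n,m,q$.** Take $\omega=0$, with $g=e^{-1/t}$ for $t>0$ and $g=0$ for $t\le0$. Cauchy's estimate on the disc of radius $t/2$ about $t$ gives $|g^{(j)}|\le3^j(j!)^2$. By Theorem B, the graph of $g$ is a regular free boundary near $0$. By Taylor's formula, a function of Gevrey order $\sigma\in(1,2)$ that is flat at $0$ is $O(\exp(-c|t|^{-1/(\sigma-1)}))$. This bound fails for $g$.

The last theorem upgrades the growth estimate of [1] for $q=0$ and extends [9] to time-dependent solutions. It is optimal because $h_0\notin C^2$.

**Theorem C.** *If $q=0$ and $u$ solves (1.1) in $Q_1$, then*
$$\|D^2u\|_{L^\infty(Q_{1/2})}+\|\partial_tu\|_{L^\infty(Q_{1/2})}\le C(n,m)\big(1+\sup_{Q_1}|u|\big).$$

### Method and conventions

We use no result of [1]. We use only standard linear parabolic theory [14]: the maximum principle, interior estimates, and solvability of the first boundary value problem.

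Several ideas are borrowed. Section 3 is an improvement of flatness in the spirit of [8]. The hodograph transform comes from [12]; compare [2, 10]. Section 6 treats a Fuchsian Cauchy problem, as in [5, 10], and uses Nagumo's weighted norms [17]. Section 8 adapts the two-regime argument of [9], which builds on the projection method of [3].

The constants $c,C$ are *universal*: they depend only on $n,m,q$, and in Section 2 also on the exponents involved. The Hölder or Gevrey norm of a tuple is the largest norm of a component. We will use
$$\sum_{\beta\le\gamma,\ |\beta|=l}\binom\gamma\beta\le\binom{|\gamma|}l, \tag{1.4}$$
which follows by comparing coefficients in $(1+\xi)^{|\mu|}(1+\xi^2)^j$ and $(1+\xi)^{|\gamma|}$.

## 2. A degenerate model operator

Write $Y=(y,t)$, $s=y_n$ and $\bar Y=(y',0,t)$. Let $D_r(Y)=Q_r(Y)\cap\{s>0\}$ and $D_r=D_r(0)$. Derivatives in $(y',t)$ are called *tangential*.

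Let $[\,\cdot\,]_\sigma$ be the Hölder seminorm for the distance $|Y-Z|$, and put
$$\|V\|_{Y,r}=\sup_{D_r(Y)}|V|+r^{1/2}[V]_{1/2;D_r(Y)}.$$
This norm is submultiplicative and nondecreasing in $r$. Treating pairs of points at distance less than $\lambda r$ separately from the others gives
$$\|V\|_{Y,r}\le3\lambda^{-1/2}\sup_{Z\in D_r(Y)}\|V\|_{Z,\lambda r}\qquad(0<\lambda\le1). \tag{2.1}$$

For $a\ge2$ and $\beta\ge1$ define
$$L_a=sH+a\partial_s,\qquad P_\beta=H-\beta(\beta-1)s^{-2},\qquad \mathcal Jw=(w,\nabla w,sD^2w,sw_t).$$
Then
$$P_\beta(s^\beta\zeta)=s^{\beta-1}L_{2\beta}\zeta. \tag{2.2}$$

We have $L_a(1/s)\le0$ and $P_\beta s^{1-\beta}=0$. Subtracting small multiples of these functions gives the following form of the maximum principle. For $L_a$, and for $P_\beta$ with $\beta>1$, *subsolutions that are bounded above need no boundary condition on $\{s=0\}$*.

Throughout this section, $w$ is smooth for $s>0$.

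**Lemma 2.1.** *Let $w$ be bounded in $D_1$.*

*(a) $\sup_{D_{1/2}}|w|\le C\big(\sup_{D_1}|L_aw|+\sup_{D_1}s|w|\big)$.*

*(b) If $\beta>1$, $P_\beta w=0$ and $|w|\le1$, then $|w|\le Cs^\beta$ in $D_c$.*

*(c) If $L_aw=0$ and $|w|\le1$, there is an affine function $\ell(y')$, with coefficients bounded by $C$, such that $|w-\ell|\le C|Y|^2$ in $D_1$.*

*Proof.* Fix $Y_0\in D_{1/2}$ and put
$$\Phi=|y'-y_0'|^2+t_0-t,\qquad \Omega=\{|y'-y_0'|<\tfrac14,\ 0<s<\tfrac12,\ t_0-\tfrac1{16}<t\le t_0\}.$$
Then $H\Phi=2n-1$ and $\Phi(Y_0)=0$. Let $\partial'\Omega$ be the part of the parabolic boundary of $\Omega$ where $s>0$. On it, $\Phi\ge1/16$ or $s=1/2$.

(a) Let $K$ be the sum of the two suprema. The function $V=\Phi/s+n(1-s)$ satisfies $L_aV\le-1$, and $V\ge1/(16s)$ on $\partial'\Omega$. Hence $|w|\le16KV$ in $\Omega$. Evaluate at $Y_0$.

(b) Suppose $|w|\le s^\sigma$ in $D_1$, where $0\le\sigma<\beta$. Put $\tau=\min(\sigma+1,\beta)\ge1$. We have $P_\beta s^\sigma=p(\sigma)s^{\sigma-2}$, where $p(\sigma)=\sigma(\sigma-1)-\beta(\beta-1)$. Moreover $p\le0$ on $[0,\beta]$ and $p(\tau+1)-p(\tau)=2\tau$. Therefore $V=\Phi s^\sigma+n(2s^\tau-s^{\tau+1})$ satisfies
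$$P_\beta V\le(2n-1)s^\sigma-2n\tau s^{\tau-1}\le0 .$$
Since $V\ge cs^\sigma$ on $\partial'\Omega$, comparison gives $|w|\le Cs^\tau$ in $D_{1/2}$. Start from $\sigma=0$, rescale, and repeat finitely many times.

(c) We first use a reflection argument, as in [6]. For $i<n$ let $\tau=y_i-y_{0,i}$, and let $Y^*$ be the reflection of $Y$ in $\{\tau=0\}$. For large $C$, the function
$$8(|y-y_0|^2+t_0-t)+C\tau(1-\tau)$$
is a supersolution, because $(s-s_0)/s\le1$. It therefore dominates $|w(Y)-w(Y^*)|$ in $D_{1/2}(Y_0)\cap\{\tau>0\}$. Hence $|\partial_iw(Y_0)|\le C$. Since $\partial_iw$ solves the same equation, the second derivatives in $y'$ are bounded in $D_{1/4}$.

In each remaining step we shrink the cylinder by a universal factor. Interior estimates give $|w_s|\le C/s$. Also $L_{a+2}(w_s/s)=0$. By (2.2), $s^{a/2}w_s$ is a bounded solution for $P_{a/2+1}$. Part (b) then gives $|w_s|\le Cs$.

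Interior estimates for $w_s/s$ now give $|\nabla w_s|\le C$, and the equation gives $|w_t|\le C$. Taylor's formula proves the claim in $D_c$. In the rest of $D_1$ it follows from boundedness. ∎

**Lemma 2.2.** *Suppose $|w|\le1$ and $|L_aw|\le|Y|^{3/4}s^{-1/4}$ in $D_1$. Then there is an affine function $\ell(y')$, with coefficients bounded by $C$, such that $|w-\ell|\le C|Y|^{3/2}$ in $D_1$.*

*Proof.* For $0<\eta<r<1$ solve $L_av_\eta=0$ in $D_r\cap\{s>\eta\}$, with $v_\eta=w$ on the parabolic boundary. Since $L_as^{3/4}\ge s^{-1/4}$, we have $|w-v_\eta|\le r^{3/4}(r^{3/4}-s^{3/4})$. Letting $\eta\to0$ along a subsequence gives a solution $v$ in $D_r$ with $|w-v|\le r^{3/2}$.

Let $e(r)=\inf_\ell\sup_{D_r}|w-\ell|$, where $\ell$ ranges over affine functions of $y'$. Lemma 2.1(c), applied to $v-\ell$, gives
$$e(\theta r)\le C\theta^2e(r)+Cr^{3/2}\qquad(0<\theta<1).$$
Fix $\theta$ with $C\theta^2\le\theta^{3/2}/2$. Iteration gives $e(r)\le Cr^{3/2}$.

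The minimizers at scales $r$ and $r/2$ thus differ by $O(r^{3/2})$ at $0$ and by $O(r^{1/2})$ in slope. Along dyadic scales they converge to the required $\ell$. ∎

**Lemma 2.3.** *(a) Let $0<\sigma<1$. If $|V(Y)|+[V]_{\sigma;Q_{y_n/4}(Y)}\le K$ for all $Y\in D_{1/4}$, then $[V]_{\sigma;D_{1/8}}\le CK$.*

*(b) Let $s(G^{kl}w_{kl}-w_t)+b\cdot\nabla w=F$ in $D_1$, where $G\ge I/2$, $\|(G,b)\|_{0,1}\le C$ and $\|F\|_{0,1}\le K$. Suppose that for each $Y\in D_{1/4}$ there is an affine function $\ell(y)$, with coefficients bounded by $K$, such that*
$$b(\bar Y)\cdot\nabla\ell=F(\bar Y),\qquad |(w-\ell)(Z)|\le K|Z-\bar Y|^{3/2}\quad\text{for }Z\in D_{1/2}(\bar Y).$$
*Then $\|\mathcal Jw\|_{0,1/8}\le CK$.*

*Proof.* (a) Summing a geometric series along a vertical segment in $D_{1/4}$ gives $|V(Y+\tau e_n)-V(Y)|\le CK\tau^\sigma$. Two points at a small distance $\delta$, once lifted by $\tau=5\delta$, lie in one of the given cylinders. For $\delta\ge c$ use the bound on $|V|$.

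(b) The function $w-\ell$ solves the same equation with right side $F-b\cdot\nabla\ell$, which vanishes at $\bar Y$. The interior Schauder estimate in $Q_{y_n/2}(Y)$ gives $\|\mathcal J(w-\ell)\|_{Y,y_n/4}\le CKy_n^{1/2}$. Now apply (a) to $\mathcal Jw$. ∎

The weight $s$ in the next estimate is what will allow us to differentiate in time.

**Proposition 2.4.** *Let $y_n\ge0$ and $r\le1$, and let $w$ be bounded in $D_r(Y)$. Then*
$$\|\mathcal Jw\|_{Y,r/256}\le CK,\qquad\text{where } K=\|L_aw\|_{Y,r}+r^{-2}\sup_{D_r(Y)}s|w|.$$

*Proof.* First let $Y=0$, $r=1$ and $F=L_aw$. By Lemma 2.1(a), $|w|\le CK$ in $D_{1/2}$. At a boundary point $\bar Z$, apply Lemma 2.2 to $w-F(\bar Z)s/a$. This is allowed because $s$ is at most the distance to $\bar Z$. Lemma 2.3(b), rescaled, gives $\|\mathcal Jw\|_{0,1/16}\le CK$.

The scaling $w\mapsto r^{-1}w(ry,r^2t)$ gives the corresponding estimate for all $r\le1$. If $y_n\le r/64$, the claim follows from the inclusions $D_{r/64}(Y)\subset D_{r/32}(\bar Y)$ and $D_{r/2}(\bar Y)\subset D_r(Y)$.

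If $y_n>r/64$, apply the interior Schauder estimate to $Hw+(a/s)w_s=F/s$ in $Q_{r/128}(Y)$. In the norm $\|\cdot\|_{Y,r/256}$ it gives
$$\|w\|+r\|\nabla w\|+r^2\|(D^2w,w_t)\|\le Cr^2K/y_n ,$$
which implies the claim. ∎

For $R\le2$ and an integer $k\ge2$, put
$$d(Y)=R-|Y|,\qquad \langle V\rangle_k=\sup_{Y\in D_R}d(Y)^k\,\|V\|_{Y,\,d(Y)/(2k)} .$$
If $Z\in D_{d(Y)/(2k)}(Y)$, then $d(Y)^j\le2d(Z)^j$ for $0\le j\le k$. So (2.1), with $\lambda=1/512$, and Proposition 2.4 give, for $w$ bounded in $D_R$,
$$\langle\mathcal Jw\rangle_k\le C\Big(\langle L_aw\rangle_k+k^2\sup_{D_R}d^{k-2}s|w|\Big). \tag{2.3}$$
The constant is independent of $k$ and $R$.

## 3. Improvement of flatness

**Lemma 3.1.** *(a) If $u,v$ solve (1.1), then $|u-v|$ is subcaloric.*

*(b) There is a universal $c_0>0$ such that $|u|\le c_0r^\kappa$ in $Q_r(X_0)$ implies $u(X_0)=0$.*

*Proof.* (a) The map $f$ is monotone. Hence $w=u-v$ satisfies
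$$H\sqrt{|w|^2+\delta}\ge \frac{w\cdot Hw}{\sqrt{|w|^2+\delta}}\ge0 .$$
Let $\delta\to0$.

(b) We have $H|u|\ge|u|^q$ in $\{u\ne0\}$. Since $\kappa q=\kappa-2$, the function $V=c_0(|x-x_0|^2+t_0-t)^{\kappa/2}$ satisfies $HV\le V^q$ for small $c_0$, with the convention $V^0=1$. So $|u|-V$ is subcaloric where it is positive, and it is nonpositive on the parabolic boundary. Hence $|u|\le V$. ∎

Write $h_{\ell,\mathbf e}=c_\kappa\ell_+^\kappa\mathbf e$, where $\ell(x)$ is affine and $|\nabla\ell|=|\mathbf e|=1$. These functions solve (1.1).

**Proposition 3.2.** *There are universal $\theta\in(0,1/8)$, $\varepsilon_1$ and $C_*$ with the following property. Let $u$ be a solution in $Q_1$. Suppose $|\ell(0)|\le\theta$ and $\sup_{Q_1}|u-h_{\ell,\mathbf e}|\le\varepsilon\le\varepsilon_1$. Then there are $\tilde\ell,\tilde{\mathbf e}$ with*
$$|\tilde\ell(0)-\ell(0)|+|\nabla\tilde\ell-\nabla\ell|+|\tilde{\mathbf e}-\mathbf e|\le C_*\varepsilon,\qquad \sup_{Q_\theta}|u-h_{\tilde\ell,\tilde{\mathbf e}}|\le\theta^{\kappa+3/4}\varepsilon .$$

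*Proof.* Rotate, and translate by at most $\theta$. It then suffices to assume $|u-h_0|\le\varepsilon$ in $Q_{3/4}$ and to prove the conclusion in $Q_{2\theta}$. Suppose this fails, for constants fixed below, along solutions $u_k$ with $\varepsilon_k\to0$. Put $w_k=(u_k-h_0)/\varepsilon_k$.

By Lemma 3.1, $|w_k|\le1$ is subcaloric and vanishes in $Q_{2/3}\cap\{x_n\le-\delta_k\}$, where $\delta_k=(\varepsilon_k/c_0)^{1/\kappa}$. The boundary Lipschitz estimate for the heat equation gives
$$|w_k|\le C(x_n+\delta_k)_+\quad\text{in }Q_{1/2}.$$

On compact subsets of $\{x_n>0\}$ we have $Hw_k=A_kw_k$, where, uniformly,
$$A_k=\int_0^1Df(h_0+\tau\varepsilon_kw_k)\,d\tau\ \longrightarrow\ \kappa(\kappa-1)x_n^{-2}\operatorname{diag}(q,1,\dots,1).$$
Hence a subsequence of $w_k$ converges uniformly in $Q_{1/2}$. Its limit $w$ satisfies $|w|\le C(x_n)_+$ and
$$P_{\beta_j}w^j=0\ \text{ in }\{x_n>0\},\qquad \beta_1=\kappa-1,\quad\beta_j=\kappa\ \ (j\ge2).$$

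The quotients $w^j/x_n^{\beta_j}$ are universally bounded in $D_c$. For $\beta_j>1$ this is Lemma 2.1(b), and for $\beta_j=1$ it was just shown. By (2.2) and Lemma 2.1(c), $|w-w_*|\le C_1|X|^{\kappa+1}$ in $Q_{1/2}$, where
$$w_*=(x_n)_+^{\kappa-1}(p_0+p'\cdot x')\,\mathbf e_1+(x_n)_+^\kappa\sum_{j\ge2}p_j\mathbf e_j .$$
The coefficients are bounded by $C_1$, and $C_1$ is independent of $\theta$ and $C_*$.

The map $(\ell,\mathbf e)\mapsto h_{\ell,\mathbf e}\in C(\bar B_1)$ is $C^1$, and $w_*$ lies in the range of its differential at $h_0$. So there are half-space solutions $h_k$, with parameters within $C_2\varepsilon_k$ of those of $h_0$, such that $(h_k-h_0)/\varepsilon_k\to w_*$ uniformly. Here $C_2$ is universal. Then
$$\limsup_k\ \varepsilon_k^{-1}\sup_{Q_{2\theta}}|u_k-h_k|\le C_1(2\theta)^{\kappa+1}.$$
This is a contradiction if $\theta$ is small and $C_*$ is large. ∎

**Proposition 3.3.** *Let $u$ be as in Theorem A, with $\varepsilon$ small. Then $u^1>0$ in $Q_{1/2}\cap\{u\ne0\}$. On this set the functions*
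$$W=(u^1/c_\kappa)^{1/\kappa},\qquad\Theta=(u^2,\dots,u^m)/u^1$$
*satisfy $|\nabla W-e_n|+|\Theta|\le C\varepsilon$ and*
$$|\partial^\gamma W|\le C\varepsilon W^{7/4-|\gamma|}\ \ (2\le|\gamma|\le4),\qquad |\partial^\gamma\Theta|\le C\varepsilon W^{3/4-|\gamma|}\ \ (1\le|\gamma|\le2).$$

*Proof.* Fix $X_0\in Q_{1/2}$ with $u(X_0)\ne0$. Put $r_k=\theta^k/2$ and $\varepsilon_k=2^\kappa\theta^{3k/4}\varepsilon$.

Starting from $h_0$, apply Proposition 3.2 to $u_{X_0,r_k}$ for as long as the current affine function satisfies $|\ell_k(x_0)|\le\theta r_k$. We obtain half-space solutions $h_k$ with
$$|u-h_k|\le\varepsilon_kr_k^\kappa\quad\text{in }Q_{r_k}(X_0).$$
Their unit vectors stay within $C\varepsilon$ of $e_n$ and $\mathbf e_1$.

The process stops at some $k$, since otherwise $u(X_0)=0$. The case $\ell_k(x_0)<-\theta r_k$ is excluded by Lemma 3.1(b) in $Q_{\theta r_k}(X_0)$. Hence
$$\theta r_k<\ell_k(x_0)\le2r_k .$$
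The upper bound is trivial for $k=0$, and otherwise follows from the previous step.

In $Q_{\theta/2}$, the rescalings of $u$ and $h_k$ are therefore bounded, and their first components are at least $c$. There $f$ is smooth, so interior estimates show that their difference is $O(\varepsilon_k)$ in $C^4(Q_{\theta/4})$. The same holds for the associated pairs $(W,\Theta)$. For $h_k$, the function $W$ is affine and $\Theta$ is constant. Scale back, using $cr_k\le W(X_0)\le Cr_k$ and $\varepsilon_k\le C\varepsilon r_k^{3/4}$. ∎

## 4. The hodograph system

Extend $W$ by zero to $\{u=0\}$. This extension is continuous.

Fix $|x'|<1/5$ and $-1/25<t\le0$. We have $W=0$ at $x_n=-1/4$ by Lemma 3.1(b), and $W>1/5$ at $x_n=1/4$. Also $W_n\ge1/2$ wherever $W>0$. So on this segment $\{u\neq0\}=\{x_n>g(x',t)\}$ for some number $g(x',t)$.

For $0<s<1/5$ we can thus define a smooth map $z=(\phi,\psi)$ by
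$$W(y',s+\phi(y,t),t)=s,\qquad\psi(y,t)=\Theta(y',s+\phi(y,t),t). \tag{4.1}$$
As $s\to0$, $\phi$ tends to $g$.

Put $E(\Theta)=(1+|\Theta|^2)^{-1/\kappa}$. In $\{W>0\}$, system (1.1) is equivalent to
$$W\,HW=(\kappa-1)(E(\Theta)-|\nabla W|^2),\qquad W\,H\Theta+2\kappa\nabla W\cdot\nabla\Theta=0 .$$

Let $y=(x',W)$ and $G^{kl}=\nabla_xy_k\cdot\nabla_xy_l$. Since $\nabla W=e_n-\nabla\phi/(1+\phi_s)$, the matrix $G$ is an analytic function of $\nabla\phi$, and
$$G=I\ \text{ when }\nabla\phi=0,\qquad G^{nn}=\frac{1+|\nabla'\phi|^2}{(1+\phi_s)^2}.$$

The chain rule gives $H[\zeta(x',W,t)]=G^{kl}\zeta_{kl}-\zeta_t+\zeta_sHW$. Apply this to $\zeta=s+\phi$, which equals $x_n$, and to $\zeta=\psi$. We obtain the equivalent system
$$\begin{aligned}
&s(G^{kl}\phi_{kl}-\phi_t)+(\kappa-1)(1+\phi_s)(E(\psi)-G^{nn})=0,\\
&s(G^{kl}\psi_{kl}-\psi_t)+b\cdot\nabla\psi=0,
\end{aligned} \tag{4.2}$$
where $b=2\kappa Ge_n+(\kappa-1)(E(\psi)-G^{nn})e_n$.

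Separating the linear part, we write (4.2) as
$$Lz:=sHz+Az_s=N(\mathcal Jz),\qquad A=\operatorname{diag}(2\kappa-2,2\kappa,\dots,2\kappa)\ge2I. \tag{4.3}$$
Here $N$ is analytic near $0$, with $N(0)=0$ and $DN(0)=0$.

If $N(p)=\sum_\sigma N_\sigma p^\sigma$, put $\hat N(\tau)=\sum_\sigma|N_\sigma|\tau^{|\sigma|}$. Then $\hat N(\tau)\le C\tau^2$ and $\hat N'(\tau)\le C\tau$ for small $\tau\ge0$. So in any commutative Banach algebra, for small $p,\tilde p$,
$$\|N(p)-N(\tilde p)\|\le C(\|p\|+\|\tilde p\|)\,\|p-\tilde p\|. \tag{4.4}$$

The rescaling $u\mapsto u_r$ corresponds to $z\mapsto(r^{-1}\phi,\psi)(ry,r^2t)$, which preserves (4.3). Below, "rescaling $z$" always means this operation.

**Lemma 4.1.** *After a universal rescaling, $\|\mathcal Jz\|_{0,2}\le C\varepsilon$.*

*Proof.* We have $\nabla\phi=(e_n-\nabla W)/W_n$ and $\phi_t=-W_t/W_n$. Proposition 3.3 and the chain rule give $|\nabla\phi|+|\psi|\le C\varepsilon$ and
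$$|\partial^\gamma\phi|\le C\varepsilon s^{7/4-|\gamma|}\ \ (2\le|\gamma|\le4),\qquad|\partial^\gamma\psi|\le C\varepsilon s^{3/4-|\gamma|}\ \ (1\le|\gamma|\le2). \tag{4.5}$$
Also $|\phi|\le C\varepsilon$, since $|u-h_0|\le\varepsilon$ gives this at $s=1/10$.

Thus each component $V$ of $(\mathcal J\phi,\psi)$ satisfies
$$|V|\le C\varepsilon,\qquad s|\nabla V|+s^2|V_t|\le C\varepsilon s^{3/4}.$$
By Lemma 2.3(a), after a rescaling, $(\mathcal J\phi,\psi)$ has $C^{3/4}(D_1)$ norm at most $C\varepsilon$. In particular $G$ and $b$ are bounded in $C^{3/4}$.

It remains to estimate $\mathcal J\psi$. By (4.5) and the first equation of (4.2), $E(\psi)=G^{nn}$ on $\{s=0\}$. So the operator of the second equation, frozen at a boundary point $\bar Y$, is
$$L^0=s(G_0^{kl}\partial_{kl}-\partial_t)+2\kappa G_0^{nk}\partial_k,\qquad G_0=G(\bar Y).$$
By (4.5), $|L^0\psi(Z)|\le C\varepsilon|Z-\bar Y|^{3/4}s^{-1/4}$.

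Choose $T=G_0^{1/2}O$, with $O$ orthogonal, so that $T^{\top}e_n=(G_0^{nn})^{1/2}e_n$. The substitution $y=T\tilde y$ preserves the half-space and turns $L^0$ into $(G_0^{nn})^{1/2}L_{2\kappa}$.

Lemma 2.2 therefore provides an affine $\ell$, with coefficients $O(\varepsilon)$, such that $L^0\ell=0$ and $|(\psi-\ell)(Z)|\le C\varepsilon|Z-\bar Y|^{3/2}$. Lemma 2.3(b) with $F=0$ gives $\|\mathcal J\psi\|_{0,1/8}\le C\varepsilon$. Rescale once more. ∎

## 5. Tangential Gevrey estimates

**Proposition 5.1.** *Let $z$ be a smooth solution of (4.3) in $D_2$, with $\|\mathcal Jz\|_{0,2}\le\eta$ and $\eta$ universally small. Then for all tangential $\gamma$,*
$$\sup_{D_{1/2}}|\partial^\gamma\mathcal Jz|\le\eta\,C^{1+|\gamma|}|\gamma|!\,.$$

*Proof.* Tangential derivatives commute with $L$ and $\mathcal J$. Estimate (2.3) applies to $L$ componentwise.

**Step 1: every tangential derivative of $\mathcal Jz$ is in $C^{1/2}(D_R)$ for all $R<2$.** Suppose this is known for derivatives involving at most $p$ differentiations. Let $v$ be a tangential derivative of $z$ involving $p$ differentiations. Let $w$ be a backward difference quotient of $v$, with step $h$, in $t$ or in some $y_i$ with $i<n$.

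In $D_R$ we have
$$Lw=B_h\,\mathcal Jw+F_h,\qquad\|B_h\|_{C^{1/2}}\le C\eta,$$
with $F_h$ bounded in $C^{1/2}$ uniformly in $h$. Indeed, if $p=0$, then $B_h$ is an average of $DN$ and $F_h=0$. If $p\ge1$, then $Lv-DN(\mathcal Jz)\mathcal Jv$ is a smooth function of derivatives of $\mathcal Jz$ involving at most $p-1$ differentiations. We take $B_h=DN(\mathcal Jz)$ and use the induction hypothesis.

Moreover $s|w|$ is bounded uniformly in $h$, because $\nabla v$ and $sv_t$ are components of $\mathcal Jv$. For fixed $h$ the quantity $\langle\mathcal Jw\rangle_2$ is finite. So we may absorb the term $B_h\mathcal Jw$ in (2.3) with $k=2$, and then let $h\to0$. This completes the induction.

The case $p=0$, $R=3/2$ also gives $\|\nabla'\mathcal Jz\|_{0,1}\le C\eta$.

**Step 2: growth of the derivatives.** Take $R=1$ and define
$$M_0=\|\mathcal Jz\|_{0,1},\qquad M_1=\|\nabla'\mathcal Jz\|_{0,1},\qquad M_k=\frac1{k!}\max_{|\gamma|=k}\langle\partial^\gamma\mathcal Jz\rangle_k\quad(k\ge2).$$
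The maxima are over tangential $\gamma$, and an empty maximum is zero. All $M_k$ are finite by Step 1. Fix an integer $K$ and let $S(\xi)=\sum_{k\le K}M_k\xi^k$.

Let $2\le|\gamma|=k\le K$. For $|\beta|=l\le k$, monotonicity of the norms in the radius gives
$$d(Y)^l\|\partial^\beta\mathcal Jz\|_{Y,d(Y)/(2k)}\le l!\,M_l .$$
Apply the Leibniz rule and (1.4) to each monomial of $N$. This gives
$$\langle\partial^\gamma N(\mathcal Jz)\rangle_k\le k!\,[\xi^k]\hat N(S(\xi)),$$
where $[\xi^k]$ denotes the coefficient of $\xi^k$.

Next write $\gamma=\gamma'+\beta$ with $|\beta|=2$. Since $s\partial^\beta z$ is part of $\mathcal Jz$, we have $d^{k-2}s|\partial^\gamma z|\le C(k-2)!\,M_{k-2}$. Hence (2.3) yields
$$M_k\le C\big([\xi^k]\hat N(S(\xi))+M_{k-2}\big).$$

Multiply by $\xi^k$ and sum. For $0\le\xi\le1$, as long as $S(\xi)\le c$,
$$S(\xi)\le C_1\eta+C_1S(\xi)^2+C_1\xi^2S(\xi),$$
with $C_1\ge1$ independent of $K$. Fix $\xi_0>0$ with $C_1\xi_0^2\le1/4$. For small $\eta$ and $\xi\le\xi_0$, the bound $S(\xi)\le3C_1\eta$ implies $S(\xi)\le2C_1\eta$. Since $S(0)\le\eta$, continuity gives $S(\xi_0)\le2C_1\eta$.

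Thus $M_k\le2C_1\eta\,\xi_0^{-k}$ for all $k$. Since $d\ge1/2$ in $D_{1/2}$, the proposition follows. ∎

## 6. The Cauchy problem on the free boundary

Let $\Sigma=\{|y'|<1\}\times I$, where $I=(-1,0]$ or $I=(-1,1)$. For smooth $v$ on $\Sigma$ put
$$\|v\|_\xi=\sum_\gamma\frac{\xi^{|\gamma|}}{|\gamma|!}\sup_\Sigma|\partial^\gamma v| . \tag{6.1}$$
By (1.4) this norm is submultiplicative. The binomial theorem gives
$$\|\partial^\beta v\|_\xi\le2(\xi'-\xi)^{-|\beta|}\|v\|_{\xi'}\qquad(|\beta|\le2,\ 0\le\xi<\xi'). \tag{6.2}$$
Throughout Sections 6 and 7, $\|\cdot\|_2$ means (6.1) with $\xi=2$.

**Proposition 6.1.** *There are universal $\rho,\delta>0$ such that the following holds whenever $z_0=(g,\omega)$ satisfies $\|z_0\|_2\le\eta\le\delta$.*

*(a) System (4.3) has a solution $z=(\phi,\psi)=\sum_{k\ge0}z_k(y',t)s^k$ for $|s|<\rho/2$, with $\sum_k\|z_k\|_{1/2}(\rho/2)^k\le C\eta$.*

*(b) Let $\tilde z$ be a smooth solution for $0<s<\rho/2$, with trace $z_0$ and $\sup_s\|\mathcal J\tilde z(\cdot,s)\|_{1/2}\le\delta$. Then $\tilde z=z$.*

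*(c) On $\Omega=\{|X|<\rho/32,\ t\in I\}$, the equation $x_n=W+\phi(x',W,t)$ has a unique solution with $|W|\le\rho/4$. The function $u=c_\kappa W_+^\kappa\,(1,\psi(x',W,t))$ solves (1.1). It has the form (1.2) and satisfies (1.3) with $\eta$ in place of $\varepsilon$.*

*Proof.* We choose first $\rho$ small and then $\delta$ small.

**(a)** For formal series $F=\sum_kF_k(y',t)s^k$ put
$$\|F\|_*=\sum_{k,\gamma}\frac{k!\,\rho^k}{(k+|\gamma|)!}\sup_\Sigma|\partial^\gamma F_k| .$$
By (1.4), with $s$ counted as a space variable, the series of finite norm form a Banach algebra. Since $\binom{k+|\gamma|}k\le2^{k+|\gamma|}$,
$$\sum_k\|F_k\|_{1/2}(\rho/2)^k\le\|F\|_* . \tag{6.3}$$

Define
$$TF=\sum_k\frac{(k+A)^{-1}F_k}{k+1}\,s^{k+1},\qquad\text{so that}\qquad(s\partial_s^2+A\partial_s)TF=F .$$
Because $A\ge2I$, each component of $\mathcal JTF$ has the form $\sum_kc_k\,\partial^\beta F^i_k\,s^{k+j}$, with $\beta$ tangential, $|\beta|\le j$ and $0\le c_k\le k!/(k+j)!$. The values of $j$ are as follows:

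- $j=0$ for $\partial_sTF$ and $s\partial_s^2TF$;
- $j=1$ for $TF$, $\nabla'TF$ and $s\nabla'\partial_sTF$;
- $j=2$ for $s\partial^\beta TF$ with $\beta$ tangential and $|\beta|=2$.

By the definition of the norm, such a series has norm at most $\rho^j\|F\|_*$. Also $\|\mathcal Jz_0\|_*\le C\eta$ by (6.2).

With $z=z_0+TF$, system (4.3) becomes
$$F=s(\partial_t-\Delta')z+N(\mathcal Jz).$$
At $F=0$ the right side has norm at most $C_1\eta$. By (4.4), its Lipschitz constant on the ball $\|F\|_*\le2C_1\eta$ is at most $n\rho^2+C\eta\le1/2$. So it has a fixed point. By (6.3), the resulting series converges and is a classical solution with the stated bound. It also satisfies $\|\mathcal Jz(\cdot,s)\|_{1/2}\le C\eta$.

**(b)** Let $w=z-\tilde z$ and $F=sw_{ss}+Aw_s$. Then
$$F=s(\partial_t-\Delta')w+N(\mathcal Jz)-N(\mathcal J\tilde z). \tag{6.4}$$
Since $w_s$ is bounded, $w_s(s)=s^{-A}\int_0^s\sigma^{A-1}F(\sigma)\,d\sigma$. As $A\ge2I$, this gives $|w_s(s)|\le s^{-2}\int_0^s\sigma|F|\,d\sigma$. Using also that $w$ has zero trace, we obtain
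$$|w_s|\le\sup_{\sigma\le s}|F(\sigma)|,\qquad \max(|w|,s|w_s|)\le\int_0^s|F|\,d\sigma,\qquad s|w|\le\int_0^s(s-\sigma)|F|\,d\sigma . \tag{6.5}$$
The same inequalities hold for all tangential derivatives, and hence for the norms (6.1).

Put $p(s,\xi)=\frac12-\xi-s/\rho$ and
$$K=\sup\{\,p(s,\xi)\|F(s)\|_\xi:\ s>0,\ \xi\ge0,\ p(s,\xi)>0\,\}<\infty .$$
By (6.2) with $\xi'=\xi+p/2$,
$$\|\partial^\beta F(\sigma)\|_\xi\le CK\,p(\sigma,\xi)^{-1-|\beta|}\qquad(|\beta|\le2).$$
Moreover
$$\int_0^sp(\sigma,\xi)^{-2}d\sigma\le\frac\rho{p(s,\xi)},\qquad\int_0^s(s-\sigma)\,p(\sigma,\xi)^{-3}d\sigma\le\frac{\rho^2}{p(s,\xi)} .$$

Combining these bounds with (6.5) and $sw_{ss}=F-Aw_s$ gives
$$\|\mathcal Jw(s)\|_\xi\le CK/p,\qquad \|s(\partial_t-\Delta')w(s)\|_\xi\le C\rho^2K/p,$$
with $C$ independent of $\rho\le1$. Now (6.4) and (4.4) give $K\le C(\rho^2+\delta)K$. So $K=0$, and $w=0$ for $s<\rho/2$.

**(c)** Work in the Banach algebra of functions on $\Omega$ defined as in (6.1), but with $\xi=\rho/32$ and with the sum taken over all multi-indices. In it, $\zeta=x_n-g$ has norm at most $\rho/8$, and $\|z_k\|\le C\eta(2/\rho)^k$. Hence
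$$V\mapsto1-V\sum_{k\ge1}\phi_k(\zeta V)^{k-1}$$
is a contraction of the ball $\|V-1\|\le1/2$. Its fixed point satisfies $\|V-1\|\le C\eta$.

The function $W=\zeta V$ solves $x_n=W+\phi(x',W,t)$. It is the only solution in $[-\rho/4,\rho/4]$, because $|\phi_s|<1$ there. Thus $u=\zeta_+^\kappa U$, where
$$U=c_\kappa V^\kappa\Big(1,\sum_k\psi_kW^k\Big),\qquad\|U-c_\kappa\mathbf e_1\|\le C\eta .$$
This gives (1.2) and (1.3).

The computations leading to (4.2) are reversible, so (1.1) holds in $\{\zeta>0\}$. It holds trivially in $\{\zeta<0\}$. Since $\kappa\ge2$, we have $u\in C^{1,1}$, so (1.1) holds in distributions. ∎

## 7. Proofs of Theorems A and B

**Proof of Theorem A.** Let $z$ be defined by (4.1). By Lemma 4.1, Proposition 5.1 applies with $\eta=C\varepsilon$. A further rescaling by a small factor $r$ turns its conclusion into
$$|\partial^\gamma\mathcal Jz|\le C\varepsilon r^{-1}(Cr)^{|\gamma|}|\gamma|!\,.$$
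For a small universal $r$ this gives
$$\sup_{0<s<1}\|\mathcal Jz(\cdot,s)\|_2\le C\varepsilon,\qquad I=(-1,0].$$

Every tangential derivative of $z_s$ is bounded. So $z$ has a smooth trace $z_0=(g,\omega)$ on $\{s=0\}$, and $\|z_0\|_2\le C\varepsilon$. By Proposition 6.1(b), $z$ is the solution constructed in Proposition 6.1(a).

By (4.1), and because $u=0$ below the graph of $g$, the rescaled $u$ coincides in $\Omega$ with the function of Proposition 6.1(c). Scaling back proves the theorem. ∎

The proof also shows that *$u|_{Q_{r_0}}$ is determined by the trace $z_0$*.

**Proof of Theorem B(1).** Apply Theorem A to $u_{r_k}$ for one large $k$. This gives (1.2) in a backward cylinder, with $g$ and $U$ smooth up to $t=0$.

Since $h_0$ is a blow-up, $g(0)=0$. Therefore $u_r\to(x_n-\nabla'g(0)\cdot x')_+^\kappa U(0)$ in $Q_1$. This forces $\nabla'g(0)=0$ and $U(0)=c_\kappa\mathbf e_1$. Consequently
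$$|u-h_0|\le C_u|X|^{\kappa+1}\quad\text{near }0,\text{ for }t\le0. \tag{7.1}$$

For $t\ge0$, the function $\Psi=(|x|^2+(2n+2\kappa)t)^{(\kappa+1)/2}$ is supercaloric. A multiple of $\Psi$ dominates $|u-h_0|$ on the parabolic boundary of a small cylinder $B_r\times(0,r^2]$. By Lemma 3.1(a), estimate (7.1) holds for $t>0$ as well.

So $u_r\to h_0$ locally uniformly in $\mathbb R^{n+1}$. Now apply Theorem A to $u_r(x,t+r_0^2/2)$ for small $r$. The cylinder in which its conclusion holds contains the original origin in its interior.

**Proof of Theorem B(2).** Suppose two germs have the same $(g,\omega)$. Apply the last step to both, with the same small $r$. Their hodograph transforms have the same trace, namely the rescaled and shifted pair $(g,\omega)$. So the germs coincide.

Conversely, let $(g,\omega)$ be of class $\mathcal G$, with $g(0)=0$, $\nabla'g(0)=0$ and $\omega(0)=0$. Take $I=(-1,1)$. Then $z_0=(r^{-1}g,\omega)(ry',r^2t)$ satisfies $\|z_0\|_2=O(r)$. For small $r$, Proposition 6.1 gives a solution of the form (1.2) with these data.

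At the origin, the first equation of (4.2) gives $G^{nn}=1$, so $\phi_s(0)=0$. Hence $U(0)=c_\kappa\mathbf e_1$, and the blow-up at $0$ is $h_0$. Scaling back gives the required element of $\mathcal S$. ∎

## 8. Proof of Theorem C

Let $q=0$ and $\Lambda=1+\sup_{Q_1}|u|$. We have $D^2u=0$ almost everywhere on $\{u=0\}$, and $u_t=\Delta u-f(u)$. So it suffices to prove $|D^2u(X_0)|\le C\Lambda$ when $X_0\in Q_{1/2}$ and $u(X_0)\ne0$. Translate $X_0$ to $0$.

Let $v=\chi(x)u$, where $\chi\in C_c^\infty(B_{1/4})$ equals $1$ on $B_{1/8}$. Interior estimates give $|v|+|Hv|\le C\Lambda$ for $-1/16\le t\le0$. For $0<r\le1/4$ put
$$w_r(x)=r^{-2}v(rx,-r^2),\qquad F_r(x)=(Hv)(rx,-r^2).$$
Then
$$r\partial_rw_r=(\mathcal O-2)w_r+2F_r,\qquad\mathcal O=x\cdot\nabla-2\Delta .$$

In this section, norms, inner products and $O$-terms refer to $L^2(\mu)$, where $d\mu=(4\pi)^{-n/2}e^{-|x|^2/4}dx$. The operator $\mathcal O$ is self-adjoint with eigenvalues $k=0,1,2,\dots$. Its eigenfunctions are the Hermite polynomials of degree $k$. Let $\Pi_k$ be the corresponding projections, and put $p_r=\Pi_2w_r$.

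**Step 1: decomposition.** The part $R_r=\sum_{k\ge3}\Pi_kw_r$ satisfies
$$\tfrac r2\,\partial_r\|R_r\|^2\ge\|R_r\|^2-C\Lambda\|R_r\| .$$
Since $\|R_{1/4}\|\le C\Lambda$, it follows that $\|R_r\|\le C\Lambda$ for all $r\le1/4$.

Next, $\partial_r(r^2\Pi_0w_r)=2r\Pi_0F_r$ and $\partial_r(r\Pi_1w_r)=2\Pi_1F_r$. Integrating from $0$, we find a linear function $\ell$, independent of $r$, such that
$$w_r=r^{-2}u(0)+r^{-1}\ell+p_r+O(\Lambda). \tag{8.1}$$
Since $F_r=f(w_r)$ for $|x|<1/(8r)$, we also have
$$r\partial_rp_r=2\Pi_2f(w_r)+O(\Lambda r). \tag{8.2}$$

**Step 2: $\|p_r\|\le C\Lambda$.** Fix $r_*>0$ and let $M=\max_{[r_*,1/4]}\|p_r\|=\|p_{r_1}\|$. We may assume that $M/\Lambda$ exceeds a large universal constant. Then there is $r_2\in(r_1,1/4)$ with $\|p_{r_2}\|=M/2$ and $M/2\le\|p_r\|\le M$ on $[r_1,r_2]$. By (8.2),
$$\frac M2\le C\Lambda-2\int_{r_1}^{r_2}\frac{(f(w_r),p_r)}{\|p_r\|}\,\frac{dr}r . \tag{8.3}$$
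Let $\alpha_+(r)$ and $\alpha_-(r)$ be the larger and the smaller of $r^{-2}|u(0)|$ and $r^{-1}\|\ell\|$. Let $c_1$ be a small universal constant.

*Suppose $\alpha_+\le c_1M$.* Pointwise, $f(w_r)\cdot p_r\ge|p_r|-2|w_r-p_r|$. Norms on quadratic polynomials are equivalent, so (8.1) gives $(f(w_r),p_r)\ge0$. These scales contribute nonpositively to the right side of (8.3).

*Suppose $\alpha_+>c_1M$.* Let $b$ be whichever of $r^{-2}u(0)$ and $r^{-1}\ell$ has norm $\alpha_+$. Then $f(b)$ is constant or odd, so $\Pi_2f(b)=0$. Also
$$|f(w_r)-f(b)|\le2\big(|w_r-b|/|b|\big)^{1/4},\qquad\int|b|^{-2/3}d\mu\le C\alpha_+^{-2/3}.$$
For linear $b$, the second bound holds because $|b(x)|\ge c\alpha_+|x\cdot\nu|$ for some unit vector $\nu$. Hölder's inequality and (8.1) yield
$$\|\Pi_2f(w_r)\|\le C\big(\|w_r-b\|/\alpha_+\big)^{1/4}\le C(\alpha_-/\alpha_+)^{1/4}+C(M/\alpha_+)^{1/4}.$$

The ratio $\alpha_-/\alpha_+$ is either zero or equal to $\min(r/\bar r,\bar r/r)$ for some $\bar r$. The set $\{r>0:\alpha_+>c_1M\}$ is an interval $(0,\hat r)$, and on it $M/\alpha_+\le r/(c_1\hat r)$. So both terms have universally bounded integrals against $dr/r$ over this set.

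Thus (8.3) gives $M\le C\Lambda$, independently of $r_*$.

**Step 3: conclusion.** Since $u$ is smooth near $0$, we have $p_r\to\Pi_2\big(\tfrac12D^2u(0)[x,x]\big)$ as $r\to0$. The projection $\Pi_2$ is injective on homogeneous quadratic polynomials. Hence $|D^2u(0)|\le C\Lambda$. ∎
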